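# Evolutionary convergence to Nash equilibrium in discontinuous monotone games

Claude

*Autonomous unpublished manuscript*

**Abstract.** The general convergence theorems for evolutionary dynamics on infinite strategy sets assume continuous payoffs. This excludes auctions, duels, Blotto games and the war of attrition. We prove convergence for discontinuous monotone games. In particular, the Brown–von Neumann–Nash (BNN) dynamic approaches the set of Nash equilibria, from every atomless initial state, in every monotone game of timing. This holds even when equilibrium requires an atom at a strategy that no agent ever samples. The atom forms as a boundary layer of width of order $1/t$ with an explicit universal profile. This refutes the claim that BNN fails to converge in the war of attrition. In the same game, the Smith dynamic converges to an explicit state that is not a Nash equilibrium. The main tool is a rigidity theorem for the boundary layer equations.

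## 1. Setting and previous results

Let $S$ be a compact metric space and $\mathcal P$ the set of Borel probability measures on $S$. We write $\Rightarrow$ for weak convergence, $\|\cdot\|$ for the total variation norm, $\langle u,\mu\rangle=\int u\,d\mu$, and $u^\pm=\max(\pm u,0)$.

A *game* assigns to each $\mu\in\mathcal P$ a Borel payoff function $F_\mu$ such that, for some $K>0$,
$$\sup|F_\mu|\le K,\qquad \sup|F_\mu-F_\nu|\le K\|\mu-\nu\|.$$
Random matching in any symmetric game with bounded Borel payoffs has this form. Put
$$E(\mu)=\langle F_\mu,\mu\rangle,\qquad r_\mu=F_\mu-E(\mu).$$
The state $\mu$ is a *Nash equilibrium* if $r_\mu\le0$ everywhere. The game is *monotone* if $\langle F_\mu-F_\nu,\mu-\nu\rangle\le0$ for all $\mu,\nu$, or equivalently
$$\langle r_\mu,\nu\rangle+\langle r_\nu,\mu\rangle\ge0. \tag{1}$$

Agents sample new strategies from a fixed $\lambda\in\mathcal P$. Essential suprema are taken with respect to $\lambda$. Let $\varphi:\mathbb R\to[0,\infty)$ be locally Lipschitz and positive exactly on $(0,\infty)$. The *excess payoff dynamic* is
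$$\dot\mu=\varphi(r_\mu)\lambda-z\mu,\qquad z=\int\varphi(r_\mu)\,d\lambda. \tag{EP}$$
The *pairwise comparison dynamic* is defined, for bounded Borel $u$, by
$$\langle u,\dot\mu\rangle=\iint\varphi\big(F_\mu(s')-F_\mu(s)\big)\big(u(s')-u(s)\big)\,\lambda(ds')\mu(ds). \tag{PC}$$
For $\varphi(u)=u^+$ these are the BNN dynamic [3] and the Smith dynamic [13].

For large $c$, both equations have the form $\dot\mu=c(\mathcal T\mu-\mu)$ with $\mathcal T:\mathcal P\to\mathcal P$ Lipschitz in total variation. Picard iteration of $\mu_t=e^{-ct}\mu_0+\int_0^tce^{-c(t-t')}\mathcal T\mu_{t'}\,dt'$ gives a unique global $C^1$ solution.

**Previous results.** Hofbauer and Sandholm [9] proved convergence of these dynamics in finite monotone games. Fox and Shamma [6] explained it through $\delta$-passivity. On compact strategy sets with continuous payoffs, convergence is due to Hofbauer, Oechssler and Riedel [8] for BNN and to Cheung [4] for pairwise comparison. Anderson, Li, Sojoudi and Arcak [1] unified these theorems by dissipativity, assuming that $\mu\mapsto F_\mu$ is weakly continuous into $C(S)$ and Fréchet differentiable.

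Discontinuous games have a general existence theory [5, 11], but to my knowledge no general convergence theorem for these dynamics. The test case is the war of attrition on $[0,T]$, whose equilibrium has an atom at $T$. Known convergence results supply that atom in advance, either in the initial state (the replicator dynamic [10]) or in $\lambda$ (BNN [8]). If $\lambda$ is Lebesgue measure, BNN cannot create an atom in finite time. On this ground, and from simulations, [1, §6.1] concludes that BNN does not converge weakly to equilibrium, citing [8, Example 6]. We show that it does converge.

## 2. Results

We use the following weak form of continuity.

**(C)** If $\mu_n\Rightarrow\mu$, then $F_{\mu_n}\to F_\mu$ $\lambda$-almost everywhere and $E(\mu_n)\to E(\mu)$.

Call a strategy $s$ *ordinary* if
$$\limsup_n F_{\mu_n}(s_n)\le\operatorname{ess\,sup}F_\mu\quad\text{whenever } s_n\to s\text{ and }\mu_n\Rightarrow\mu .$$
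In particular, $F_\mu(s)\le\operatorname{ess\,sup}F_\mu$ for ordinary $s$.

Call $a\in S$ a *race point* if there are $J>0$ and a continuous $d:S\to[0,\infty)$ with the following properties. The function $d$ vanishes only at $a$, we have $\lambda\{d\le\varepsilon\}=\varepsilon$ for small $\varepsilon$, and
$$F_\mu(s)=F_\mu(a)+J\mu\{a\}-J\mu\{d<d(s)\}-J\mu\{d\le d(s)\}+o(1) \tag{2}$$
as $s\to a$, uniformly in $\mu$. Thus, near $a$, the player closer to $a$ wins a prize $2J$, and ties are split. A deadline or a bid cap is the typical example. A race point can be strictly better than every other strategy, although $\lambda$ never samples it.

A game is *admissible* if (C) holds and all strategies are ordinary except for finitely many race points $a_1,\dots,a_k$, with data $(J_i,d_i)$.

Put $y_*=\pi^2/4$, and define
$$\psi(y)=\frac{\sin2\sqrt y}{2\sqrt y}\,\mathbf 1_{y\le y_*},\qquad \kappa=\int_0^{y_*}\psi^2,\qquad 
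\Theta(y)=\begin{cases}\frac12(1-\psi(y)),&0\le y\le y_*,\\[2pt] 1-\dfrac{\pi}{4\sqrt y},&y\ge y_*.\end{cases}$$
Here $\psi(0)=1$, and $\Theta$ is a distribution function on $[0,\infty)$.

**Theorem 1 (main theorem).** *Let $F$ be monotone and admissible, and let $\mu_t$ be a BNN trajectory with $\mu_0\{a_i\}=0$ for all $i$. Then every weak limit point of $\mu_t$ as $t\to\infty$ is a Nash equilibrium. Moreover, if $t_n\to\infty$ and $\mu_{t_n}\Rightarrow\mu$, then for all $i$ and $y\ge0$,*
$$\mu_{t_n}\Big\{d_i\le\frac{y}{2J_it_n}\Big\}\to\mu\{a_i\}\,\Theta(y),\qquad 
t_n\int(r_{\mu_{t_n}}^+)^2d\lambda\to\frac\kappa2\sum_iJ_i\,\mu\{a_i\}^2 .$$

Strict monotonicity and uniqueness of equilibrium are not assumed. Existence of an equilibrium is a consequence, since $\mathcal P$ is compact.

A *game of timing* has $S=[0,T]$ and $F_\mu(s)=\int f(s,s')\mu(ds')$, where
$$f(s,s')=c(s,s')+j(s,s')\operatorname{sgn}(s-s')$$
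and $c,j$ are continuous. So the payoffs for moving first and for moving second are arbitrary continuous functions, and ties are broken by a fair coin. Monotone examples include symmetric zero-sum duels and two-player all-pay auctions with a bid cap and any continuous cost.

**Corollary 2.** *Let $\lambda$ be atomless with full support. Then every game of timing is admissible, and only $0$ and $T$ can fail to be ordinary. Hence, in every monotone game of timing, BNN approaches the set of Nash equilibria from every initial state without atoms at $0$ and $T$.*

Pairwise comparison behaves differently.

**Theorem 3.** *Let $F$ be monotone and admissible. No Nash equilibrium $\mu$ with $0<\mu\{a_1,\dots,a_k\}<1$ is a limit point of a trajectory of (PC) with $\mu_0\ll\lambda$.*

The war of attrition with prize $V<2T$ is the game of timing with $c=V/2-\min(s,s')$ and $j=V/2$. Its unique equilibrium $\mu^*$ has density $V^{-1}e^{-s/V}$ on $[0,T-V/2]$ and an atom of mass $e^{1/2-T/V}$ at $T$ [2]. Let $\mu^\circ$ have density $V^{-1}e^{-s/V}$ on all of $[0,T)$ and an atom of mass $e^{-T/V}$ at $T$.

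**Corollary 4.** *Consider the war of attrition with $\lambda$ uniform.*

*(a) Under BNN, if $\mu_0\{T\}=0$, then $\mu_t\Rightarrow\mu^*$ and*
$$\mu_t\big[T-\tfrac{yT}{Vt},\,T\big]\to e^{1/2-T/V}\,\Theta(y).$$

*(b) Under every dynamic (PC), if $\mu_0\ll\lambda$, then $\mu_t\Rightarrow\mu^\circ$, which is not a Nash equilibrium.*

Part (a) covers all four initial states simulated in [1, §6.1]. That simulation evaluates a test integral while omitting the grid point $T$, and so discards the discretized boundary layer.

BNN and Smith are both strictly $\delta$-passive [1]. On every finite grid they converge to the same equilibrium [9]. By Corollary 4, neither passivity nor the long-run limits of the finite approximations determine the outcome on the continuum.

The difference between the dynamics disappears under a version of Reny's better-reply security [11]. Call $F$ *$\lambda$-secure* if, whenever $\mu_n\Rightarrow\mu$, $E(\mu_n)\to e$, and $\mu$ is not Nash, some $\nu\in\mathcal P$ with $\nu\ll\lambda$ satisfies $\liminf\langle F_{\mu_n},\nu\rangle>e$.

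**Theorem 5.** *In a monotone $\lambda$-secure game, all dynamics (EP) and (PC) approach the set of Nash equilibria weakly, uniformly over initial states.*

Section 7 applies this to Colonel Blotto games and to all-pay auctions with any number of bidders.

Theorem 5 follows from dissipation alone. Theorem 1 does not, because dissipation controls payoffs only $\lambda$-almost everywhere, and this leaves the masses at race points undetermined. To find those masses we rescale the trajectory near the race points and classify all possible limits. This plan is borrowed from the blow-up analysis of parabolic equations, as in [7].

## 3. Dissipation without continuity

Let $\Phi(u)=\int_0^u\varphi$. We use the classical Lyapunov functions of [3, 9, 13]:
$$h=\int\Phi(r_\mu)\,d\lambda\ \text{ for (EP)},\qquad 
h=\iint\Phi\big(F_\mu(s')-F_\mu(s)\big)\lambda(ds')\mu(ds)\ \text{ for (PC)}.$$

**Lemma 6.** *In every monotone game, $h(t)\to0$ and $\int r_{\mu_t}^+d\lambda\to0$, uniformly over initial states. For BNN,*
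$$\dot h\le-2zh\ \text{ a.e.},\qquad \int(r^+_{\mu_t})^2d\lambda\le K/t. \tag{3}$$

*Proof.* The function $h$ is Lipschitz in $t$. Let $\Delta$ denote an increment over $[t,t+\varepsilon]$, and drop the subscript $\mu$. Then $\sup|\Delta F|=O(\varepsilon)$ and $\Delta\mu=\varepsilon\dot\mu+o(\varepsilon)$. Monotonicity therefore gives $\langle\Delta F,\dot\mu\rangle\le o(\varepsilon)$.

For (EP), we have $\Delta r=\Delta F-\langle\Delta F,\mu\rangle-\varepsilon\langle F,\dot\mu\rangle+o(\varepsilon)$. Hence $\Delta h=\langle\Delta F,\dot\mu\rangle-\varepsilon z\langle F,\dot\mu\rangle+o(\varepsilon)$, and
$$\dot h\le-z\int r\varphi(r)\,d\lambda .$$
If $h\ge\delta$, then $\lambda\{r\ge\eta\}\ge\eta$ for some $\eta=\eta(\delta)>0$, so $\dot h\le-c(\delta)<0$. For BNN the bound reads $\dot h\le-2zh$. Since $r\le2K$, we have $z\ge h/K$, and (3) follows.

For (PC), put $g(s)=\int\Phi(F(s')-F(s))\lambda(ds')$. Then $\Delta h=\langle\Delta F,\dot\mu\rangle+\varepsilon\langle g,\dot\mu\rangle+o(\varepsilon)$. With $w'=(F(s')-F(s))^+$ and $w''=(F(s'')-F(s))^+$, this gives
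$$\dot h\le-\iiint\varphi(w')\big[\Phi(w'')-\Phi(w''-w')\big]\lambda(ds'')\lambda(ds')\mu(ds).$$
Suppose $h\ge\delta$. Then, for some $\eta=\eta(\delta)>0$, the set of $s$ with $\lambda\{F\ge F(s)+\eta\}\ge\eta$ has $\mu$-measure at least $\eta$. The integrand is nonnegative, and it has a positive lower bound for $w',w''\in[\eta,2K]$. So again $\dot h\le-c(\delta)<0$.

Thus $h\to0$ uniformly in both cases. This implies $\int r^+d\lambda\to0$ uniformly. For (PC), use $r^+(s')\le\int(F(s')-F(s))^+\mu(ds)$. ∎

*Proof of Theorem 5.* Let $\mu_n$ be states reached at times $t_n\to\infty$ from arbitrary initial states. Pass to a subsequence with $\mu_n\Rightarrow\mu$ and $E(\mu_n)\to e$. The functions $r_{\mu_n}^+$ are bounded and tend to zero in $L^1(\lambda)$. Hence $\limsup\langle F_{\mu_n},\nu\rangle\le e$ for every $\nu\ll\lambda$. By security, $\mu$ is Nash. ∎

## 4. Rigidity of boundary layers

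Give $\mathbb R^k$ the inner product $v\cdot w=\sum_iv_iw_i/(2J_i)$, with norm $|\cdot|$. Inequalities and positive parts of vectors are taken componentwise.

In the next theorem, $R_i(x,t)$ represents the excess payoff at depth $x$ in the layer at $a_i$. Similarly, $M_i$ represents the mass at $a_i$, and $\rho_i$ the excess payoff of $a_i$ itself.

**Theorem 7.** *Let $B:(0,1]\to\mathbb R^k$ be bounded and Borel, let $\ell:(0,1]\to[0,\infty)^k$ be nondecreasing, and let $R:[0,\infty)\times(0,1]\to\mathbb R^k$ be Borel. Assume the following.*

*(L1) For all $x$ and $t$,*
$$R(x,t)=B(t)-\int_0^t\!\!\int_0^xR^+\,dx'dt',\qquad M(t):=\ell(t)+\int_0^t\!\!\int_0^\infty R^+\,dx'dt'<\infty .$$

*(L2) The function $\rho=B-M/2$ satisfies $\rho(t)\cdot M(t')+\rho(t')\cdot M(t)\ge0$ for all $t,t'$.*

*(L3) There is a finite nonincreasing function $H$ on $(0,1]$ such that $\int_0^\infty|R^+(x,t)|^2dx\le H(t)$ for all $t$, with equality for almost all $t$.*

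*Then there is $\alpha\in[0,\infty)^k$ such that, for all $x$ and $t$,*
$$R^+(x,t)=\alpha\sqrt t\,\psi(tx),\qquad M(t)=2\alpha\sqrt t,\qquad\rho(t)\le0,\qquad H(t)=\kappa|\alpha|^2 .$$

*Proof.* Positive constants $C,c$ may depend on the solution and may change from line to line. Put
$$p(x,t)=\int_0^tR^+(x,t')\,dt'=-\partial_xR(x,t),\qquad Z(t)=\int_0^\infty R^+(x,t)\,dx .$$
Both $R$ and $p$ are nonincreasing in $x$, and $p$ is Lipschitz.

Let $\omega(y)=\int_0^y\psi$. Then $\omega(y)=\sin^2\sqrt y$ on $[0,y_*]$, and $\omega=1$ beyond $y_*$. Direct calculation gives
$$(y\psi)'=\tfrac12\psi-(\omega-\tfrac12)\quad\text{and}\quad\omega(y)\ge y/y_*\qquad\text{on }[0,y_*], \tag{4}$$
and
$$\int_0^t\!\!\int_0^x\sqrt{t'}\,\psi(t'x')\,dx'dt'=2\sqrt t\,\Theta(tx). \tag{5}$$

**Step 1: a monotonicity formula.** For fixed $t$ write $\tilde R(y)=R(y/t,t)$. Define
$$G=\int\tilde R\psi\,dy-\rho,\qquad Y=\int\tilde R^+\psi\,dy,\qquad W=\int_{y_*}^\infty\tilde R^+dy,\qquad Q=W+\int\tilde R^-\psi\,dy .$$
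By (L1),
$$G(t)=\tfrac12M(t)-\int_0^\infty p(x,t)\big(1-\omega(tx)\big)dx. \tag{6}$$
Differentiate, and substitute $y=tx$ and $p=-\partial_xR$. This gives
$$dG=\tfrac12d\ell+\Big[\int_0^\infty\tilde R^+(\omega-\tfrac12)\,dy-\int_0^{y_*}\tilde R'\,y\psi\,dy\Big]\frac{dt}t .$$
Relations between differentials are meant in the Riemann–Stieltjes sense on every compact subinterval of $(0,1]$.

We have $-\tilde R'\ge-(\tilde R^+)'$, and $y\psi$ vanishes at $0$ and $y_*$. Integrating by parts and using (4), we obtain
$$2\,dG\ \ge\ d\ell+(Y+W)\frac{dt}t\ =\ d\ell+(G+\rho+Q)\frac{dt}t. \tag{7}$$
Consequently
$$d\big(2G/\sqrt t\big)\ \ge\ (\rho+Q)\,t^{-3/2}dt+t^{-1/2}d\ell. \tag{8}$$

The superlevel sets of $\tilde R_i^+$ are intervals starting at $0$. So the inequality in (4) gives $Y\ge y_*^{-1}\int_0^{y_*}\tilde R^+$. As $y_*>1$, it follows that $Y+W\ge tZ/y_*$, and (7) gives $2\,dG\ge dM/y_*$. By (6), $0\le M-2G\le2\int_0^tZ$, and the right side tends to zero as $t\to0$. Therefore
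$$M/y_*\le2G\le M. \tag{9}$$

**Step 2: bounds near $t=0$.** Define the nonnegative vectors
$$A(t)=\int_t^1M(\sigma)\sigma^{-3/2}d\sigma,\qquad D(t)=\int_t^1Q(\sigma)\sigma^{-3/2}d\sigma+\int_t^1\sigma^{-1/2}d\ell(\sigma).$$
Integrating (L2) in both time variables gives $A(t)\cdot\int_t^1\rho(\sigma)\sigma^{-3/2}d\sigma\ge0$. Now integrate (8) over $[t,1]$ and take the inner product with $A(t)$:
$$A\cdot\big(2G/\sqrt t+D\big)\le2A\cdot G(1)\le C|A| .$$
By (9),
$$-t\,\frac{d}{dt}\frac{|A|^2}2=\frac{A\cdot M}{\sqrt t}\le C|A| .$$
Since $A(1)=0$, we conclude that
$$|A(t)|\le C\log(1/t),\qquad A_i(t)D_i(t)\le C\log(1/t)\quad\text{for every } i. \tag{10}$$
The first bound implies $\liminf_{t\to0}|M(t)|/\sqrt t<\infty$.

Next we bound $H$. Since $G\ge0$, we have $\rho\le Y$, so $B^+\le Y+M/2$. By (7) and (9), $\int_{t/2}^tY\le tM(t)$. Thus $\int_{t/2}^tB^+\le2tM(t)$. Also $\int_{t/2}^tZ\le M(t)$ and $\|R_i^+\|_{L^2}^2\le B_i^+Z_i$. The Cauchy–Schwarz inequality gives
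$$\int_{t/2}^t\|R_i^+(\cdot,t')\|_{L^2}\,dt'\le\sqrt{2t}\,M_i(t).$$
By (L3), $\sqrt{H(t)}\le C|M(t)|/\sqrt t$. Hence
$$H_0:=\lim_{t\to0}H(t)<\infty .$$

Put $q_i(t)=p_i(0,t)=\int_0^tB_i^+$. Since $R_i(x,t)\ge B_i(t)-q_i(t)x$, we have
$$(B_i^+)^3\le3q_i\|R_i^+\|_{L^2}^2\le Cq_i .$$
So $\dot q_i\le Cq_i^{1/3}$, which gives $q_i\le Ct^{3/2}$ and $B_i^+\le C\sqrt t$. Finally, (L2) with $t'=t$ gives $|M|^2\le2B^+\cdot M$. Altogether,
$$p_i\le Ct^{3/2},\qquad R_i^+\le C\sqrt t,\qquad M_i\le C\sqrt t. \tag{11}$$

**Step 3: long intervals with little dissipation.** By (10), $\min(A_i,D_i)\le Cn^2$ at $t=e^{-2n^4}$, for each $i$. Pass to a subsequence along which the choice of the smaller quantity does not depend on $n$. Call $i$ of *type A* or *type D* accordingly.

Divide $[e^{-2n^4},1]$ into $n^3$ intervals of the form $[\tau e^{-n},\tau e^n]$. On one of them, with centre $\tau_n\le e^{-n}$, the contributions to the $k$ chosen integrals sum to at most $C/n$. Rescale by
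$$R^n(x,t)=\tau_n^{-1/2}R(x/\tau_n,\tau_nt),\qquad\ell^n(t)=\tau_n^{-1/2}\ell(\tau_nt).$$
This preserves (L1) and (11). We mark the associated quantities with a superscript $n$. Each of $B,M,\rho,G,W,Q$ rescales in the same way as $\ell$. Also $\int|(R^n)^+|^2dx=H(\tau_nt)$ for almost every $t$.

*Claim.* Along a subsequence there is $\alpha\ge0$ such that, for almost every $t>0$,
$$\int|(R^n)^+|^2dx\to\kappa|\alpha|^2,\qquad M^n\to2\alpha\sqrt t,\qquad G^n\to\kappa\alpha\sqrt t,\qquad\limsup_n\rho^n\le0. \tag{12}$$

We prove this one component at a time and drop the index $i$.

*Type A.* Here $M^n\to0$ in $L^1_{\rm loc}(0,\infty)$, hence pointwise by monotonicity. So $G^n\to0$ by (9), and along a subsequence $Z^n(t)\to0$ for almost every $t$. By (11), the functions $R^n(\cdot,t)$ are uniformly Lipschitz, so $B^n(t)^+\to0$ for these $t$. This proves (12) with $\alpha=0$.

*Type D.* Here $Q^n\to0$ in $L^1_{\rm loc}(0,\infty)$, and the increments of $\ell^n$ on compact intervals tend to zero. As $\ell^n(\varepsilon)\le C\sqrt\varepsilon$, we get $\ell^n\to0$ pointwise.

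By (11), the functions $p^n$ are locally uniformly Lipschitz. Pass to a subsequence such that $p^n\to\bar p$ locally uniformly and $Q^n(t)\to0$ for almost every $t$.

For such $t$ we have $R^n(y_*/t,t)\to0$. Indeed, by the Lipschitz bound, a value bounded away from zero would keep one of the two terms of $Q^n(t)$ bounded away from zero. Hence
$$R^n(x,t)\to\int_x^{y_*/t}\bar p(x',t)\,dx'\quad\text{uniformly for }x\le y_*/t. \tag{13}$$
On $x\ge y_*/t$, the function $(R^n)^+$ tends to zero uniformly and in $L^1$. By dominated convergence, $\bar p$ solves the linear equation
$$\partial_tu(x,t)=\int_x^{y_*/t}u(x',t)\,dx'\qquad(t>0,\ 0\le x\le y_*/t). \tag{14}$$
By (5), the function $p^*(x,t)=\int_0^t\sqrt{t'}\,\psi(t'x)\,dt'$ also solves (14). In this region, $ct^{3/2}\le p^*\le t^{3/2}$.

We show that $\bar p/p^*$ is constant by Doeblin's contraction argument. If a continuous solution $u$ of (14) is nonnegative at time $t$, Picard iteration shows that it is nonnegative and nondecreasing at later times. Keeping only the contribution of the times in $[t,2t]$, we get
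$$u(x,4t)\ge t\int_{y_*/(4t)}^{y_*/(2t)}u(x',t)\,dx'\qquad\text{for }x\le y_*/(4t). \tag{15}$$
Let $\underline\alpha(t)$ and $\overline\alpha(t)$ be the minimum and maximum of $\bar p/p^*$ over $x\le y_*/t$. By positivity, $\underline\alpha$ is nondecreasing and $\overline\alpha$ is nonincreasing.

Apply (15) to $\bar p-\underline\alpha(t)p^*$ and to $\overline\alpha(t)p^*-\bar p$. The two right sides sum to at least $ct^{3/2}(\overline\alpha-\underline\alpha)(t)$. Dividing by $p^*(x,4t)\le8t^{3/2}$ gives
$$(\overline\alpha-\underline\alpha)(4t)\le(1-c')(\overline\alpha-\underline\alpha)(t)$$
with $c'\in(0,1)$ independent of $t$. By (11), $\overline\alpha-\underline\alpha$ is bounded on $(0,\infty)$. Iterating from times tending to zero shows that it vanishes. The monotonicity of $\underline\alpha$ and $\overline\alpha$ then gives $\bar p=\alpha p^*$ on $x\le y_*/t$, for a constant $\alpha\ge0$.

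The limit in (13) is therefore $\alpha\sqrt t\,\psi(tx)$. This gives the first limit in (12), together with
$$B^n\to\alpha\sqrt t,\qquad G^n+\rho^n\to\kappa\alpha\sqrt t .$$
Since $W^n\to0$ in $L^1_{\rm loc}$ and $\ell^n\to0$, we have $M^n(t)-M^n(\varepsilon)\to2\alpha(\sqrt t-\sqrt\varepsilon)$. Letting $\varepsilon\to0$ and using (11) gives $M^n\to2\alpha\sqrt t$. Hence $\rho^n\to0$, and the claim is proved.

**Step 4: rigidity.** Choose $t_0$ at which (12) holds and such that equality holds in (L3) at the times $\tau_nt_0$ for all large $n$. Then
$$H_0=\kappa|\alpha|^2 .$$
Apply (L2) with $t'=\tau_nt_0$, divide by $\sqrt{\tau_n}$, and use (12). This gives
$$\alpha\cdot\rho(t)\ge0\quad\text{for all }t\in(0,1].$$
By (8), $\alpha\cdot G(t)/\sqrt t$ is then nondecreasing. Along $t=\tau_nt_0\to0$ it tends to $\kappa|\alpha|^2$. Therefore, for every $t$,
$$\alpha\cdot Y\ge\alpha\cdot(G+\rho)\ge\kappa|\alpha|^2\sqrt t .$$
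It follows that
$$\int_0^\infty\big|R^+(x,t)-\alpha\sqrt t\,\psi(tx)\big|^2dx\le H_0-\frac{2\,\alpha\cdot Y}{\sqrt t}+\kappa|\alpha|^2\le0 .$$
Since $R$ is continuous in $x$, this proves the formula for $R^+$. It also gives $\kappa|\alpha|^2\le H(t)\le H_0$, so $H$ is constant.

Now $B^+=\alpha\sqrt t$ and $M=2\alpha\sqrt t+\ell$, so $\rho\le-\ell/2\le0$. Finally, $0\le\rho\cdot M\le-|\ell|^2/2$ gives $\ell=0$. ∎

## 5. Proof of Theorem 1

For a race point $a$, put $b(\mu)=r_\mu(a)+J\mu\{a\}$. Then (2) reads
$$r_\mu(s)=b(\mu)-J\mu\{d<d(s)\}-J\mu\{d\le d(s)\}+o(1). \tag{16}$$

The function $b$ is weakly continuous. To see this, let $\mu_n\Rightarrow\mu$. For $\lambda$-almost every $s$ near $a$, we have $r_{\mu_n}(s)\to r_\mu(s)$ and $\mu\{d=d(s)\}=0$. For such $s$ the two masses in (16) converge. So $\limsup|b(\mu_n)-b(\mu)|$ is at most twice the error bound in (16). Now let $s\to a$.

**Rescaling.** Let $N(t)=\exp\int_0^tz$, so that $N\ge1$. The BNN equation becomes $\frac d{dt}(N\mu_t)=Nr_{\mu_t}^+\lambda$. Suppose $t_n\to\infty$ and $\mu_{t_n}\Rightarrow\mu$. For $t\in(0,1]$ put
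$$N_n(t)=\frac{N(tt_n)}{N(t_n)},\qquad\nu^n_t=N_n(t)\,\mu_{tt_n},\qquad\hat r^n_t=N_n(t)\,r_{\mu_{tt_n}} .$$
Then
$$\nu_t^n=\frac{\mu_0}{N(t_n)}+t_n\Big(\int_0^t(\hat r^n_{t'})^+dt'\Big)\lambda. \tag{17}$$
These measures have mass at most $1$ and are nondecreasing in $t$. By (3), the function
$$H_n(t)=t_n\int\big((\hat r_t^n)^+\big)^2d\lambda$$
is nonincreasing and at most $K/t$.

Apply Helly's selection theorem to $H_n$ and to $\langle u,\nu_t^n\rangle$, for $u$ in a countable dense set of nonnegative continuous functions. Along a subsequence, $H_n(t)\to H(t)$ and $\nu_t^n\Rightarrow\nu_t$ for every $t\in(0,1]$. In particular, $\nu_1=\mu$.

If $\nu_t\ne0$, then $\mu_{tt_n}\Rightarrow\bar\mu_t:=\nu_t/\nu_t(S)$. By (C) and (3), $r_{\bar\mu_t}\le0$ $\lambda$-almost everywhere. Hence
$$r_{\bar\mu_t}\le0\quad\text{on }S\setminus\{a_1,\dots,a_k\}. \tag{18}$$
If $\nu_t=0$, then $\hat r_t^n\to0$ uniformly, and we read products with the factor $\nu_t(S)$ as zero.

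We now verify the hypotheses of Theorem 7.

**(L1).** Let $\Lambda_i^n(x)=\{d_i\le x/(2J_it_n)\}$, and define
$$B_i^n(t)=N_n(t)\,b_i(\mu_{tt_n}),\qquad U_i^n(x,t)=2J_i\,\nu_t^n(\Lambda_i^n(x)),\qquad R_i^n=B_i^n-U_i^n .$$
These functions are uniformly bounded. For every $t$, we have $B_i^n(t)\to B_i(t):=\nu_t(S)\,b_i(\bar\mu_t)$.

Fix $X$. Since $\mu_0\{a_i\}=0$, we have $\mu_0(\Lambda_i^n(X))\to0$. Level sets of $d_i$ near $a_i$ are $\lambda$-null. So (16) and (17) give
$$\hat r_t^n(s)=R_i^n\big(2J_it_nd_i(s),\,t\big)+o(1) \tag{19}$$
uniformly in $s\in\Lambda_i^n(X)$ and $t\in(0,1]$. On this layer, the map $s\mapsto x=2J_it_nd_i(s)$ sends $\lambda$ to $dx/(2J_it_n)$. Inserting (19) into (17) gives
$$U_i^n(x,t)=\int_0^t\!\!\int_0^x(R_i^n)^+dx'dt'+o(1),$$
uniformly for $x\le X$ and $t\le1$.

By the Arzelà–Ascoli theorem, along a further subsequence $U^n\to U$ uniformly on bounded sets. Put $R=B-U$. Dominated convergence gives $U=\int_0^t\int_0^xR^+$.

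Put $M_i(t)=2J_i\nu_t\{a_i\}$. For $t<t'$, apply the portmanteau theorem to the nonnegative measures $\nu^n_{t'}-\nu_t^n$ on the closed set $\{d_i\le\varepsilon\}$, and let $\varepsilon\to0$. This gives
$$M(t')-M(t)\ge U(x,t')-U(x,t)\quad\text{for every }x .$$
Letting $x\to\infty$, and then $t\to0$, shows that $\ell=M-\int_0^t\int_0^\infty R^+$ is finite, nondecreasing and nonnegative.

**(L2).** By the definitions, $\rho_i(t)=\nu_t(S)\,r_{\bar\mu_t}(a_i)$. If $\nu_t$ and $\nu_{t'}$ are nonzero, then (1) and (18) give
$$0\le\nu_t(S)\langle r_{\bar\mu_t},\nu_{t'}\rangle+\nu_{t'}(S)\langle r_{\bar\mu_{t'}},\nu_t\rangle\le\rho(t)\cdot M(t')+\rho(t')\cdot M(t).$$
Otherwise the right side is zero.

**(L3).** The layers $\Lambda_i^n(X)$ are disjoint for large $n$. By (19), their total contribution to $H_n(t)$ tends to $\int_0^X|R^+|^2dx$. So $\int_0^\infty|R^+|^2dx\le H(t)$ for every $t$. As $R$ is nonincreasing in $x$, it follows that $R^+(X,t)\to0$ as $X\to\infty$.

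Let $O_n$ be the complement of the union of these layers. We claim that
$$\limsup_n\ \sup_{O_n}\,(\hat r_t^n)^+\le\max_iR_i^+(X,t), \tag{20}$$
where the right side is zero if $k=0$. It suffices to consider sequences $s_n\in O_n$ that converge to some $s$. If $s$ is ordinary, then $\limsup\hat r_t^n(s_n)\le0$. If $s=a_i$, then (16) gives $\hat r_t^n(s_n)\le R_i^n(X,t)+o(1)$. This proves (20).

Let $\zeta_n(t)=t_n\int(\hat r_t^n)^+d\lambda$. By (17), $\int_0^1\zeta_n\le1$. By Fatou's lemma, $\zeta(t):=\liminf\zeta_n(t)$ is finite for almost every $t$. The contribution of $O_n$ to $H_n(t)$ is at most $\zeta_n(t)\sup_{O_n}(\hat r_t^n)^+$. So, for almost every $t$,
$$H(t)\le\int_0^X|R^+|^2dx+\zeta(t)\max_iR_i^+(X,t).$$
Letting $X\to\infty$ proves (L3).

**Conclusion.** Apply Theorem 7 at $t=1$. It gives $r_\mu(a_i)=\rho_i(1)\le0$. Together with (18), this shows that $\mu$ is a Nash equilibrium.

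The identity $M(1)=2\alpha$ gives $\alpha_i=J_i\mu\{a_i\}$. By (5), $U_i(y,1)=2\alpha_i\Theta(y)$. Also $H(1)=\kappa|\alpha|^2$. These are the two limits asserted in Theorem 1. They depend only on $\mu$, so they hold along the whole sequence $t_n$. ∎

## 6. Proof of Theorem 3

Let $\mu_n=\mu_{t_n}\Rightarrow\mu$ along a trajectory of (PC), with $t_n\to\infty$. Put $\bar F=\operatorname{ess\,sup}F_\mu$, and let $\varepsilon>0$. By (C), $\liminf\lambda\{F_{\mu_n}>\bar F-\varepsilon/2\}>0$. Moreover,
$$h(t_n)\ge\Phi(\varepsilon/2)\;\lambda\{F_{\mu_n}>\bar F-\varepsilon/2\}\;\mu_n\{F_{\mu_n}<\bar F-\varepsilon\}.$$
Lemma 6 therefore gives
$$\mu_n\{F_{\mu_n}<\bar F-\varepsilon\}\to0. \tag{21}$$
Also $\mu_n\ll\lambda$, because $\mu_t\le\mu_0+Ct\lambda$.

Suppose $\mu$ is a Nash equilibrium as in the theorem. Then $r_\mu=0$ $\mu$-almost everywhere. Some ordinary strategy thus earns $E(\mu)$, so $\bar F\ge E(\mu)$. Some race point $a$ has mass $m=\mu\{a\}>0$, and $b(\mu)=Jm$.

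Choose a small $\delta>0$ such that the error in (16) is below $Jm/4$ on $\{d<\delta\}$. We have $\liminf\mu_n\{d<\delta\}\ge m$. So the set of $s$ with $d(s)<\delta$ and $\mu_n\{d<d(s)\}\ge3m/4$ has $\mu_n$-mass at least $m/4-o(1)$. On that set, (16) and the continuity of $b$ give
$$F_{\mu_n}\le E(\mu)+Jm-\tfrac32Jm+\tfrac14Jm+o(1)\le\bar F-\tfrac14Jm+o(1).$$
This contradicts (21). ∎

## 7. Applications

### Proof of Corollary 2

If $\mu_n\Rightarrow\mu$, then $F_{\mu_n}(s)\to F_\mu(s)$ whenever $\mu\{s\}=0$, hence $\lambda$-almost everywhere. The kernel $f(s,s')+f(s',s)$ is continuous, so $E$ is continuous. Thus (C) holds.

The function $f+|j|\mathbf 1_{s=s'}$ is upper semicontinuous. So, if $s_n\to s$,
$$\limsup F_{\mu_n}(s_n)\le F_\mu(s)+|j(s,s)|\,\mu\{s\}.$$
The one-sided limits $F_\mu(s\pm)=F_\mu(s)\pm j(s,s)\mu\{s\}$ are at most $\operatorname{ess\,sup}F_\mu$, because $\lambda$ has full support. Hence all interior strategies are ordinary. So is $T$ if $j(T,T)\le0$, and so is $0$ if $j(0,0)\ge0$.

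Suppose $J=j(T,T)>0$. As $s\to T$, uniformly in $s'$,
$$f(s,s')-f(T,s')=J\big[\operatorname{sgn}(s-s')-\operatorname{sgn}(T-s')\big]+o(1),$$
since the bracket vanishes unless $s'\ge s$. Integrating against $\mu$ gives (2) with $d(s)=\lambda[s,T]$. So $T$ is a race point. The case $j(0,0)<0$ is symmetric. ∎

### Proof of Corollary 4

The antisymmetric part of $f$ does not contribute to the quadratic form, so
$$\langle F_\mu-F_\nu,\mu-\nu\rangle=-\int_0^T\big(\mu[u,T]-\nu[u,T]\big)^2du .$$
Thus the game is strictly monotone, as is well known [2]. Every strategy other than $T$ is ordinary, and $T$ is a race point with $2J=V$ and $d(s)=(T-s)/T$. Theorem 1 gives (a).

For (b), let $\mu_n=\mu_{t_n}\Rightarrow\mu$ with $t_n\to\infty$. Put $\bar F=\operatorname{ess\,sup}F_\mu$ and
$$L(s)=V\mu[0,s)-\int_0^s\mu[u,T]\,du .$$
This is the payoff of $s$ if it loses all ties. Taking one-sided limits of $F_\mu$ shows that $L\le\bar F$ everywhere, and that $L(s)+V\mu\{s\}\le\bar F$ for $s<T$.

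Let $s\in\operatorname{supp}\mu$ and $I=(s-\delta,s+\delta)\cap S$. The measures $\mu_n$ are atomless. For large $n$, take the leftmost part of $I$ with $\mu_n$-mass $\min(\delta,\mu(I)/2)$. On that part,
$$F_{\mu_n}\le L(s)+(V+1)\delta+o(1).$$
By (21), and since $\delta$ is arbitrary, $L(s)\ge\bar F$. Hence $L=\bar F$ on the support, and $\mu$ has no atom in $[0,T)$.

Let $\bar s=\max\operatorname{supp}\mu$. If some $s<\bar s$ were outside the support, $L$ would decrease strictly from $s$ to the next point of the support. This would give $L(s)>\bar F$. So the support is $[0,\bar s]$, and $L=L(0)=0$ there.

Solving this equation gives $\mu[s,T]=e^{-s/V}$ for $s\le\bar s$. Thus $\mu$ has an atom at $\bar s$, which forces $\bar s=T$. So $\mu=\mu^\circ$.

Finally, $F_{\mu^\circ}=0$ on $[0,T)$, while $F_{\mu^\circ}(T)=\frac V2e^{-T/V}>0$. So $\mu^\circ$ is not Nash. ∎

The last calculation also shows that $\mu^\circ$ is a rest point of BNN. The hypothesis $\mu_0\{a_i\}=0$ in Theorem 1 therefore cannot be dropped.

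### Games covered by Theorem 5

Suppose (C) holds and
$$F_\mu(s)\le\operatorname{ess\,sup}F_\mu\quad\text{for all }s\text{ and }\mu. \tag{22}$$
Then $F$ is $\lambda$-secure. Indeed, if $\mu$ is not Nash, then $\lambda\{r_\mu>0\}>0$, and we take $\nu$ to be $\lambda$ conditioned on this set.

When $\lambda$ has full support, this covers all games that are weakly continuous into $C(S)$, with no differentiability assumption. It also covers the next two examples, with $\lambda$ uniform.

*Colonel Blotto.* Let $S$ be a simplex of allocations and $f(s,s')=\sum_lw_l\operatorname{sgn}(s_l-s_l')$, where $0<w_l\le\frac12\sum_iw_i$. The kernel is antisymmetric, so the game is monotone and $E=0$. Condition (C) holds because each marginal of $\mu$ has at most countably many atoms.

Put $m_l=\mu\{s':s'_l=s_l\}$. If $s_i>0$, approach $s$ through the open set where coordinate $i$ is smaller and all other coordinates are larger. The payoff tends to
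$$F_\mu(s)+\sum_{l\ne i}w_lm_l-w_im_i .$$
If $s$ has two positive coordinates, choose as $i$ the one with the smaller $w_im_i$. If $s$ is the $i$th vertex, then $m_l\ge m_i$ for all $l$. In both cases the limit is at least $F_\mu(s)$, so (22) holds.

*All-pay auctions with $n\ge2$ bidders.* Let the prize be $V$, let bids lie in $[0,T]$ with $T\ge V$, and break ties uniformly. Then $E(\mu)=V/n-\int s\,d\mu$, and (C) holds. We have $F_\mu(s)\le F_\mu(s+)$ for $s<T$, and $F_\mu(T)\le0\le F_\mu(0)$. This gives (22).

For monotonicity, let $\Gamma_1,\Gamma_0$ be the distribution functions of $\mu,\nu$, interpolated linearly and simultaneously across jumps. Put $\Delta=\Gamma_1-\Gamma_0$, $\Gamma_\theta=\Gamma_0+\theta\Delta$, and $u(x)=Vx^{n-1}$. Since $\Delta$ vanishes at both ends, integration by parts gives
$$\langle F_\mu-F_\nu,\mu-\nu\rangle=\int\big(u(\Gamma_1)-u(\Gamma_0)\big)\,d\Delta=-\frac12\int_0^1\!\!\int u''(\Gamma_\theta)\,\Delta^2\,d\Gamma_\theta\,d\theta\le0 .$$

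*Reny's class.* Consider the pairs $(\mu,e)$ in the closure of the graph of $E$ with $\mu$ not Nash. Diagonal better-reply security [11] provides, for each such pair, a $\nu\in\mathcal P$ and an $\varepsilon>0$ such that $\langle F_{\mu'},\nu\rangle\ge e+\varepsilon$ for all $\mu'$ near $\mu$. The same $\nu$ then works for a neighbourhood of $(\mu,e)$. Countably many such neighbourhoods cover all the pairs (compare [12]). The game is therefore $\lambda$-secure for every $\lambda$ that dominates the corresponding countably many measures $\nu$. So every monotone game in this class has a sampling measure for which all the dynamics (EP) and (PC) converge. Theorem 1 shows that, in admissible games, BNN needs no such adaptation of $\lambda$ at the race points.
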